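\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\mM}{\mathsf{M}}
\newcommand{\hM}{\hat{\mathsf{M}}}
\newcommand{\hT}{\hat{\mathsf{T}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bs}{\bar{s}}
\newcommand{\q}{\mathbf{q}}

\title{Quenched local convergence of planar maps\\ with arbitrary face weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stufler (2022) proved quenched local convergence of regular critical Boltzmann planar maps. We remove the criticality and moment assumptions, and show that deviations from the limit are exponentially unlikely. The proof goes through a limit theorem for uniform planar maps with prescribed face degrees of any parity.
\end{abstract}

\section{Introduction}

A Boltzmann planar map is drawn with probability proportional to a product of weights, with a factor $q_k$ for each face of degree $k$. Conditioning it to have $n$ vertices, edges or faces gives a random map $\mM_n$. An \emph{annealed} local limit describes the neighbourhood of one uniformly chosen point of $\mM_n$. A \emph{quenched} limit is a law of large numbers for the proportion of points of a single sample that have a given neighbourhood.

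Following work on triangulations and quadrangulations \cite{AS,Kr}, Bj\"ornberg and Stef\'ansson \cite{BS} found the annealed limit of bipartite maps with $n$ edges and arbitrary weights. They use a reduction to one-type trees \cite{JS,Ja} that is not available when odd faces occur. In that case Stephenson \cite{Ste} found the annealed limit for critical weights when conditioning on vertices. For edges and faces he needs regular critical weights, which satisfy an exponential moment condition. Stufler \cite{Stu} proved the quenched limit for regular critical weights; see also \cite{DS}. For uniform bipartite maps with prescribed face degrees, annealed and quenched limits are due to Budzinski and Louf \cite{BL} and Budzinski \cite{Bu}. They allow high genus, but require large faces to carry a vanishing share of the edges. Related results on trees include \cite{PT} on critical tilts and \cite{BHJ} on prescribed degrees.

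We prove quenched convergence for every weight sequence for which the Boltzmann distribution exists, and the error probability is exponentially small. See Theorem~\ref{te:main}. The result covers critical weights with heavy tails, and also the condensation phase, where the limit has an infinite face. To our knowledge even annealed convergence was open at this level of generality. We deduce it from Theorem~\ref{te:deg}, which treats prescribed face degrees with no restriction on parity or on large faces. The method is to maximise an entropy over the statistics of the mobiles of \cite{BDG}, and to compare mobiles with a configuration model. Comparisons of this kind are familiar for sparse random graphs \cite{BC}.

The map $\mM_n$ may exist even when the Boltzmann distribution does not. As an application, Theorem~\ref{te:all} decides for every weight sequence and each conditioning whether the neighbourhood of a uniform corner converges. Two degenerate cases concerning a uniform vertex or face are left open, and are listed after that theorem.

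\section*{Notation}

We write $V,E,F$ for the numbers of vertices, edges and faces of a map, and $N=2E$ for its number of corners. For a non-negative vector $\xi$ we put $|\xi|=\sum_i\xi_i$. We use the conventions $0\log0=0\cdot(-\infty)=0$ and $0^0=1$.

\section*{Index of terminology}

\begin{tabular}{ll}
$\pi$; $f,v,g$ & A profile and its three densities, Section~\ref{sec:profiles}.\\
$\q^\beta$, $\ell$ & Tilted weights and the size per corner, Section~\ref{sec:boltz}.\\
$\#_\alpha(w)$, $\chi(w)$ & Letter counts and charge of a word, Section~\ref{sec:words}.\\
$x$; $s$, $\bs$ & A state; entropy of states and of profiles, Section~\ref{sec:strategy}.\\
$\hT_\pi$, $\hM_\pi$ & The limit tree and the limit map, Section~\ref{sec:b}.\\
$\Psi$, $G$ & The free energy and its maximum, Section~\ref{sec:d}.
\end{tabular}

\section{Preliminaries}

\subsection{Local topologies for planar maps}

A \emph{side} of a map is an oriented edge. It belongs to the face on its right, and we identify it with the corner at its start. A map is determined by two permutations of its sides: $\varphi$ moves to the next side of the same face, and $\iota$ reverses the orientation. The cycles of $\sigma=\varphi\iota$ correspond to the vertices. Finite maps are planar, have at least one edge, and are rooted at a corner. There are at most $12^E$ maps with $E$ edges \cite{Tu}.

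For a vertex, corner or face $u$ of $M$, let $U_r(M,u)$ be the submap spanned by the vertices within distance $r$ of $u$, marked at $u$. The local topology is generated by these neighbourhoods. Fix one of the three kinds of marking and a random marked map $\hM$ with finite neighbourhoods. Call a finite map $M$ \emph{$(r,\varepsilon)$-bad} if, for $u$ uniform in $M$, the laws of $U_r(M,u)$ and $U_r(\hM)$ are at total variation distance more than $\varepsilon$.

We say that random maps $\mM_n$ converge to $\hM$ \emph{in the quenched sense at speed $a_n$} if for all $r\ge0$ and $\varepsilon>0$ there is $c>0$ such that
\[
\mathbb{P}\big(\mM_n\text{ is $(r,\varepsilon)$-bad}\big)\le e^{-ca_n}\qquad\text{for all large }n.
\]
When $a_n\to\infty$ and $u_n$ is uniform in $\mM_n$, the conditional law of $(\mM_n,u_n)$ given $\mM_n$ then converges in probability to the law of $\hM$. This is the notion used in \cite{Stu}. When $a_n=n$, the convergence is almost sure under any coupling.

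\subsection{Degree sequences and profiles}\label{sec:profiles}

Let $\cM(d)$ be the set of maps with $d_k$ faces of degree $k$ for each $k\ge1$. There are $e^{O(\sqrt N)}$ degree sequences $d$ with $N$ corners. The \emph{profile} of $d$, or of a map in $\cM(d)$, is $(d_k/N)_{k\ge1}$. It lies in
\[
\Pi=\Big\{\pi\in[0,1]^{\mathbb N}:\sum_kk\pi_k\le1\Big\},
\]
which is compact in the product topology. For $\pi\in\Pi$ put
\[
f(\pi)=\sum_k\pi_k,\qquad v(\pi)=\tfrac12-f(\pi),\qquad g(\pi)=1-\sum_kk\pi_k .
\]
The functions $f$ and $v$ are continuous. For a finite map, $f=F/N$, $v=(V-2)/N$ and $g=0$. Hence limits of profiles with $N\to\infty$ lie in the compact convex set $\Pi_0=\{\pi\in\Pi:v(\pi)\ge0\}$. For such a limit, $g$ is the share of corners in faces of diverging degree.

\subsection{Entropy, forests and concentration}

Let $H(\xi)=-\sum_i\xi_i\log(\xi_i/|\xi|)$. This function is homogeneous, concave and non-decreasing. For an integer vector $\xi$, the multinomial coefficient is at most $e^{H(\xi)}$. We use three standard properties of vectors with finite entropy.
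\begin{itemize}
\item[(H1)] If $H(\xi+\xi')=H(\xi)+H(\xi')$, then $\xi$ and $\xi'$ are multiples of $\xi+\xi'$.
\item[(H2)] If $p\ge0$ and $|p|\le1$, then $H(\xi)\le-\sum_i\xi_i\log p_i$. For $\xi\ne0$, equality forces $p=\xi/|\xi|$.
\item[(H3)] If $\xi\neq0$ and $\xi_i=0<\xi_i'$ for some $i$, then $t\mapsto H((1-t)\xi+t\xi')$ has slope $+\infty$ at $t=0$.
\end{itemize}

Consider $m$ labelled nodes, each with an ordered list of slots, and $j$ further root slots, making $m$ slots in all. Exactly $j(m-1)!$ bijections from slots to nodes create no cycle. This is the classical count of plane forests \cite[Thm.~5.3.10]{St}.

Finally, let $X$ be a function of independent uniform bijections whose domains have total size at most $m$. Suppose that a transposition in any one of them changes $X$ by at most $C$. Azuma's inequality gives (see \cite{McD})
\begin{equation}\label{eq:azuma}
\mathbb{P}(|X-\mathbb{E}X|\ge t)\le2\exp\big(-t^2/(2mC^2)\big).
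\end{equation}

\section{Boltzmann planar maps}

\subsection{The Boltzmann distribution}\label{sec:boltz}

Let $\q=(q_k)_{k\ge1}$ be non-negative, with $q_k>0$ for some $k\ge3$, and put $\rho=\limsup_kq_k^{1/k}$. A map in $\cM(d)$ has weight $W(M)=\prod_kq_k^{d_k}$. The sequence $\q$ is \emph{admissible} if $\sum_MV(M)W(M)<\infty$.

The \emph{size} of a map means one of $E$, $F$, $V$, fixed in advance. Let $Z_n$ be the total weight of the maps of size $n$. If $0<Z_n<\infty$, let $\mM_n$ take each such map $M$ with probability $W(M)/Z_n$. We always let $n\to\infty$ through these values. Note that $\mM_n$ has $N\ge n$ corners, and that it is uniform given its degree sequence. In \cite{Ste,Stu} maps carry an extra marked vertex, which multiplies $W$ by $V\le N$. This factor affects none of our estimates, so the results hold in both conventions.

According as the size is $E$, $F$ or $V$, put
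\[
\ell(\pi)=\tfrac12,\quad f(\pi),\quad v(\pi)\qquad\text{and}\qquad q^\beta_k=q_ke^{-\beta k/2},\quad q_ke^{-\beta},\quad q_ke^{-\beta(k-2)/2}.
\]
A map of size $n$ has $N\ell=n$ in the first two cases and $N\ell=n-2$ in the third. Passing to the \emph{tilt} $\q^\beta$ multiplies $W$ by $e^{-\beta N\ell}$, so it does not change $\mM_n$.

\subsection{Mobiles as trees of words}\label{sec:words}

A \emph{word} is a finite sequence of letters $-,0,+$, with values $-1,0,1$, that sums to zero and does not begin with $+$. It has type $2$ if it begins with $0$, and type $1$ otherwise. In particular the empty word $\varnothing$ has type $1$. Let $|w|$ be the length of $w$, and $\#_\alpha(w)$ its number of letters $\alpha$. Its \emph{charge} is
\[
\chi(w)=\#_0(w)-2\cdot\mathbf 1\{w\text{ has type }2\}.
\]
On words of length $k\ge1$ the charge has the parity of $k$. Its minimum is $-1$ or $0$, and its maximum is $k-2$.

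Every letter $-$ is a \emph{slot of type $1$}. Every $0$ other than a first letter is a \emph{slot of type $2$}. A \emph{tree} is a finite rooted tree whose nodes carry words, such that the root word is non-empty of type $1$ and each node has one child of matching type for each of its slots.

Suppose that $n_w$ nodes carry the word $w$, and that $n_i$ nodes have type $i$. Slots and non-root nodes are equinumerous in each type exactly when
\[
\sum_wn_w\chi(w)=0\qquad\text{and}\qquad n_1=1+\sum_wn_w\#_-(w).
\]
Let $z$ be the total number of zeros in the words of type $1$. The number of trees with these multiplicities is
\begin{equation}\label{eq:count}
\frac{(n_1-1)!\,(n_2-1)!\,z}{\prod_wn_w!},
\end{equation}
where $(n_2-1)!\,z$ is read as $1$ if $n_2=0$. To see this, label the nodes and apply the forest count twice. First attach the nodes of type $2$, with $z$ root slots. Then merge them into their ancestors of type $1$ and attach the merged nodes, with one root slot. The formula is a special case of the multi-type formulas in \cite{CL}.

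\subsection{The Bouttier--Di Francesco--Guitter transformation}\label{sec:bdg}

Take a map with a marked vertex $o$. Label each side by the increment, along that side, of the distance to $o$. Put a black vertex in each face and join it to the start of each side of that face labelled $-$. Join black vertices across the edges labelled $0$, and erase $o$ and the original edges. By \cite[Sec.~4]{BDG}, this is a bijection from vertex-marked maps onto \emph{mobiles}. These are the plane trees in which each black vertex carries a cyclic sequence of letters with sum zero, each $-$ leads to a white vertex, and each $0$ leads to a $0$ of another black vertex. We use the form without vertex labels, as in \cite{CFKS}.

A mobile with a distinguished letter $-$ is the same as a tree of words, by a re-encoding similar to that of \cite{JS}. Link each slot of type $1$ to the first letter of its child, unless the child is empty. The links arrange the letters $-$ in paths, called \emph{chains}, one for each empty node. Non-empty nodes are the black vertices, and chains list the edges around the white vertices.

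We need the inverse bijection explicitly. Let $\varphi$ shift the letters of each node cyclically. Let $\tau$ move cyclically along each chain, exchange each slot of type $2$ with the first letter of its child, and fix each $+$. For a node $u$ with letters $h_1,\dots,h_k$ define the \emph{contour}
\[
C(u)=h_1\,C(u_2)\,h_2\cdots C(u_k)\,h_k\,C(u_1).
\]
Here $u_i$ is the child at $h_i$, and $C(u_i)$ is empty if this child is empty or absent. Each $C(u)$ sums to zero. In the contour of the root, read cyclically, $h$ is followed by $\tau\varphi(h)$. We call the partial sums of the contour \emph{heights}. Let $\iota$ agree with $\tau$ on zeros, and let it match the other letters as parentheses along the contour, with $+$ opening and $-$ closing. The \emph{closure} of the tree is the map $(\varphi,\iota)$.

To find its vertices, let $h_0$ be a letter $-$ and put $l_0=\iota(h_0)$. The contour strictly between $l_0$ and $h_0$ consists of $m\ge0$ pieces, each a single zero or a matched pair with its interior. Let $l_j$ be the last letter of the $j$th piece, and put $h_j=\varphi(l_{j-1})$ for $1\le j\le m+1$. For $j\le m$, the letter $\tau(h_j)$ begins the $j$th piece. So $h_j$ is $0$ or $+$, and in both cases $\iota(h_j)=l_j$. Moreover $\tau(h_{m+1})=h_0$. Hence $\sigma$ acts as
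\begin{equation}\label{eq:orbit}
h_0\mapsto h_1\mapsto\dots\mapsto h_m\mapsto h_{m+1}=\tau^{-1}(h_0).
\end{equation}
Thus each chain gives one cycle of $\sigma$. These cycles contain all letters $-$, and every other letter $h$ for which $\tau(h)$ is enclosed by a matched pair. By the same computation the remaining letters form one further cycle $o$. Therefore $V=n_\varnothing+1$, and Euler's formula shows that the closure is planar. Heights are constant on vertices, change by at most one along edges, and can be decreased from every vertex except $o$. Up to a constant they are the distances to $o$, so the closure inverts the bijection above.

Trees with $N$ letters thus correspond to pairs of a map with $N$ corners and a vertex $o$ for which the root side is labelled $-$. Let $\mathcal A$ be a set of maps with $N$ corners and $V\ge2$ that is invariant under rerooting. Then
\begin{equation}\label{eq:compare}
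N^{-1}|\mathcal A|\le\#\{\text{trees with closure in }\mathcal A\}\le N|\mathcal A|.
\end{equation}

\subsection{Regimes of weight sequences}\label{sec:regimes}

For $R>1$ and $S>0$ put $q_0=1$ and
\begin{equation}\label{eq:p}
p_w=\begin{cases}q_{|w|}R^{\#_-(w)-1}S^{\#_0(w)}&\text{if $w$ has type }1,\\ q_{|w|}R^{\#_-(w)}S^{\#_0(w)-2}&\text{if $w$ has type }2.\end{cases}
\end{equation}
If $\q$ is bipartite, meaning that $q_k=0$ for all odd $k$, take $S=0$ and discard type $2$. When $p$ is a probability distribution on each type, it defines a Galton--Watson tree. This tree takes a given finite value with probability $W/R$.

By \cite[Prop.~1]{Mi}, and \cite{MM} in the bipartite case, $\q$ is admissible if and only if $(R,S)$ can be chosen so that $p$ is a probability distribution on each type and its mean matrix has spectral radius at most $1$. The choice is then unique, and $\q$ is called \emph{critical} if the radius equals $1$. In the notation of \cite{Mi,Stu}, the normalisations read $f^\bullet(R,S)=1-1/R$ and $f^\diamond(R,S)=S$. Eliminating the third coordinate from the eigenvector inequalities for the $3\times3$ matrix used there gives those for our mean matrix. \emph{Regular} criticality requires in addition an exponential moment for the length of a word.

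\section{Quenched local convergence}

In Section~\ref{sec:b} we construct, for each $\pi\in\Pi$ with $v(\pi)>0$, a random infinite map $\hM_\pi$ with finite vertex degrees. It has a corner-marked and a vertex-marked version, and also a face-marked version if $f(\pi)>0$.

\begin{theorem}\label{te:main}
Let $\q$ be admissible, and condition on the number of vertices, edges or faces. There is a profile $\pi^*$ such that, for each of the three markings, $\mM_n$ converges to $\hM_{\pi^*}$ in the quenched sense at speed $n$.

All faces of the limit are finite if some tilt $\q^\beta$ is critical. Otherwise exactly one face is infinite. If $\q$ is critical, then $\pi^*$ does not depend on the conditioning, and the corner-marked limit is the infinite Boltzmann map of \cite{Ste}.
\end{theorem}

For regular critical $\q$, convergence without a rate is \cite[Thm.~1]{Stu}. The last assertion of Theorem~\ref{te:main} also removes the regularity assumption from \cite[Thm.~6.1]{Ste}.

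\begin{theorem}\label{te:deg}
Let $d^n$ be degree sequences of planar maps with $N_n\to\infty$ corners, whose profiles converge to $\pi$. Let $\mM_n$ be uniform in $\cM(d^n)$.

If $v(\pi)>0$, then $\mM_n$ converges to $\hM_\pi$ in the quenched sense at speed $N_n$. This holds for marked corners and vertices, and for marked faces if $f(\pi)>0$. Moreover $N_n^{-1}\log|\cM(d^n)|\to\bs(\pi)$, with $\bs$ as defined below.
\end{theorem}

The condition $v(\pi)>0$ is necessary. At most $DV$ corners lie at vertices of degree at most $D$. So if $v(\pi)=0$, the degree of the vertex at a uniform corner tends to infinity in probability.

\subsection{Proof strategy}\label{sec:strategy}

A \emph{state} $x$ consists of non-negative frequencies $x_w$ for all words, together with a non-negative vector $y=(y_-,y_0,y_+)$ that records the letters of infinite faces. Let $x^{(i)}$ be the restriction to words of type $i$, and put $a=|x^{(1)}|$ and $b=|x^{(2)}|$. We require
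\begin{equation}\label{eq:state}
a=\sum_wx_w\#_-(w)+y_-,\qquad 2b=\sum_wx_w\#_0(w)+y_0,\qquad y_+=y_-,\qquad a+b=\tfrac12 .
\end{equation}
The profile of $x$ is given by $\pi_k=\sum_{|w|=k}x_w$ for $k\ge1$. By \eqref{eq:state} we have $x_\varnothing=v(\pi)$ and $|y|=g(\pi)$. A tree with $N$ letters has the state with $x_w=n_w/N$ for $w\ne\varnothing$, $x_\varnothing=(n_\varnothing-1)/N$ and $y=0$.

A state is determined by $(x_w)_{w\neq\varnothing}$, and we use the product topology in these coordinates. Words longer than $K$ have total frequency at most $1/K$, so $a$, $b$ and $x_\varnothing$ are continuous. By Fatou's lemma the states form a compact convex set. Define
\[
s(x)=H(x^{(1)})+H(x^{(2)})+H(y),\qquad\bs(\pi)=\sup\{s(x):x\text{ has profile }\pi\}.
\]
The proof consists of four claims.
\begin{itemize}
\item[a)] If $v(\pi)>0$, a unique state attains $\bs(\pi)$. The function $\bs$ is strictly concave on $\{v>0\}$.
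\item[b)] This state defines an infinite tree $\hT_\pi$. Trees that locally resemble $\hT_\pi$ have closures that locally resemble its closure $\hM_\pi$.
\item[c)] There are $e^{N(\bs(\pi)+o(1))}$ maps with a given degree sequence of profile near $\pi$. An exponentially small proportion of them are bad.
\item[d)] The profile of a conditioned Boltzmann map concentrates exponentially.
\end{itemize}
Claims a) to c) give Theorem~\ref{te:deg}. Theorem~\ref{te:main} follows from Claim d) by conditioning on the degree sequence.

\subsection{Claim a)}

For $K\ge3$ put $y^K_\alpha=y_\alpha+\sum_{|w|>K}x_w\#_\alpha(w)$ and
\[
s_K(x)=a\log a+b\log b-\sum_{|w|\le K}x_w\log x_w+H(y^K),\qquad\delta_K=\frac{2+2\log K}{K}.
\]
By \eqref{eq:state}, $y^K$ and hence $s_K$ are continuous. We use the elementary inequality
\begin{equation}\label{eq:elem}
-t\log t\le-t\log p+p\qquad(t\ge0,\ p>0).
\end{equation}
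Apply it for $|w|>K$ with $t=x_w$ and $p=|w|^{-2}\prod_i(y^K_{w_i}/|y^K|)$, and bound $H(y)$ by (H2) with the distribution $y^K/|y^K|$. This gives $s\le s_K+\delta_K$. In particular $s$ is finite, and so $s_K\to s$ pointwise. Thus $s=\inf_K(s_K+\delta_K)$ is upper semicontinuous. It is also concave.

To produce a state with profile $\pi\in\Pi_0$, distribute each $\pi_k$ over the words of length $k$, and distribute $g(\pi)$ over $y$ with $y_+=y_-$. The result is a state exactly when
\[
\Delta:=\sum_wx_w\chi(w)+y_0=0.
\]
Words of minimal charge with $y_0=0$ give $\Delta=-\sum_{k\text{ odd}}\pi_k\le0$. Words consisting of zeros with $y_0=g$ give $\Delta=2v\ge0$. A mixture of the two is a state. It follows that $\bs$ is attained, concave and upper semicontinuous on $\Pi_0$.

A state defines a Galton--Watson tree with word distributions $x^{(1)}/a$ and $x^{(2)}/b$, where type $2$ is dropped if $b=0$. By \eqref{eq:state}, its mean matrix $A$ satisfies
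\begin{equation}\label{eq:eigen}
(a,b)=(a,b)A+(y_-,y_0).
\end{equation}

\begin{lemma}\label{le:opt}
Let $v(\pi)>0$, and let $x$ attain $\bs(\pi)$.
\begin{itemize}
\item[(i)] If $\pi_k=0$ for all odd $k$, then $b=0$ and each $\pi_k$ is spread uniformly over the words without zeros.
\item[(ii)] Otherwise $b>0$, and $x_w>0$ whenever $\pi_{|w|}>0$. If $g>0$, then all coordinates of $y$ are positive.
\item[(iii)] If $g>0$, then $A$ has spectral radius less than $1$. If $g=0$, then $A$ is irreducible with spectral radius $1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) All charges are non-negative, so $\Delta=0$ forces $y_0=0$. It also forces words of type $1$ to have no zeros and words of type $2$ to have exactly two. For length $k$ there are $C_k=\binom{k-1}{k/2}$ words of the first kind and $kC_k/2$ of the second. Give $\varnothing$ the weight $2v$, and each such word of length $k$ the weight $2\pi_k/C_k$. The weights sum to $1$ on type $1$, and to $1-g$ on type $2$. By (H2),
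\[
s(x)\le-v\log(2v)-\sum_k\pi_k\log(2\pi_k/C_k)+g\log2 .
\]
The state described in (i) attains this bound. Equality forces $x^{(1)}/a$ to equal the chosen weights. In particular $v/a=2v$, so $a=1/2$ and $b=0$.

(ii) Words of odd length contain a zero, so $b>0$. Also $a\ge v>0$. The two extreme values of $\Delta$ above are now strictly negative and strictly positive. Mixing in a small multiple of a distribution with full support, we find a state with profile $\pi$ in which all the listed coordinates are positive. If one of them vanished in $x$, moving towards that state would increase $s$ by (H3).

(iii) If $g>0$, then \eqref{eq:eigen} exhibits a positive row vector that $A$ strictly decreases in every coordinate. If $g=0$, it exhibits a positive fixed vector. In the latter case $v>0$ forces $\pi_k>0$ for some $k\ge3$. In case (ii), the words $(-,0,+,0,\dots,0)$ and $(0,-,+,0,\dots,0)$ of length $k$ then show that $A$ is irreducible.
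\end{proof}

\begin{lemma}\label{le:strict}
If $v(\pi)>0$, the maximiser $x(\pi)$ is unique. Its frequencies are invariant under permuting the non-first letters of a word. The function $\bs$ is strictly concave on $\{v>0\}$.
\end{lemma}

\begin{proof}
Let $x,x'$ be maximisers for profiles $\pi,\pi'$ with $v>0$, possibly equal. Suppose that $2\bs(\frac{\pi+\pi'}2)=\bs(\pi)+\bs(\pi')$. Then $\tilde x=(x+x')/2$ is a maximiser for its profile. By (H1), the vectors $x^{(1)},x^{(2)},y$ are multiples of the corresponding vectors of $\tilde x$. So \eqref{eq:eigen} holds for $x$ with the matrix $A$ of $\tilde x$.

If $\tilde y\ne0$, then $I-A$ is invertible, so $x$ is proportional to $\tilde x$. If $\tilde y=0$, the same follows from the Perron--Frobenius theorem. Since $a+b=1/2$, we get $x=\tilde x=x'$. This proves uniqueness and strict concavity. The invariance follows from uniqueness, because it preserves $s$ and \eqref{eq:state}.
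\end{proof}

\begin{lemma}\label{le:boundary}
Let $k\ge3$, and let $\pi'$ be the profile with $\pi'_k=1/k$. If $v(\pi)=0$ or $\pi=0$, then $t\mapsto\bs((1-t)\pi+t\pi')$ has slope $+\infty$ at $t=0$.
\end{lemma}

\begin{proof}
There is a state $x'$ with profile $\pi'$ that gives positive frequency to a non-empty word of type $1$ and to a word of type $2$ containing $-$. For odd $k$ take $x(\pi')$. For even $k$ mix two such words of charge zero. Note also that $x'_\varnothing>0$.

Let $x$ attain $\bs(\pi)$, and move it towards $x'$. If $\pi=0$, apply (H3) to the word of type $1$. If $v(\pi)=0$ and $a>0$, apply it to $\varnothing$. If $a=0$, then $b>0$ and $x$ uses no letter $-$, so apply it to the word of type $2$.
\end{proof}

\subsection{Claim b)}\label{sec:b}

Let $v(\pi)>0$ and $x=x(\pi)$. We build $\hT_\pi$ outwards from a marked letter, in the manner of the invariant trees of \cite{Al,Stu}. An \emph{infinite node} is a two-sided sequence of independent letters with law $y/g$. It has no first letter and no parent, and all its letters $-$ and $0$ are slots.
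\begin{enumerate}
\item For each word $w$ and each position in $w$, the marked letter has this position in a node with word $w$ with probability $x_w$. With probability $g$ it has position $0$ in an infinite node.
\item As long as the top node is finite, give it a parent. If the top node has type $1$, attach it to any given slot of type $1$ of any given word $w$ with probability $x_w/a$. With probability $y_-/a$, attach it to position $0$ of an infinite node, conditioned to be $-$ there. For type $2$ use $x_w/b$, $y_0/b$ and the letter $0$.
\item Attach independent Galton--Watson trees of the state $x$ to all free slots.
\end{enumerate}
These probabilities sum to one by \eqref{eq:state}. The trees of step 3 are almost surely finite, by Lemma~\ref{le:opt}(iii) and $x_\varnothing>0$. The ancestral line ends at an infinite node almost surely if $g>0$, and it is infinite if $g=0$. A node of type $1$ on this line is attached to a non-first letter with probability $v/a>0$. Hence all chains are finite, and $\tau$ is defined.

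The contours $C(u)$ of the ancestors are nested. For an infinite node we use the concatenation $\cdots C(u_i)\,h_i\,C(u_{i+1})\,h_{i+1}\cdots$. This orders all letters linearly, with successor map $\tau\varphi$.

\begin{lemma}\label{le:heights}
Almost surely, the heights of $\hT_\pi$ are unbounded below on both sides of the marked letter.
\end{lemma}

\begin{proof}
If $g>0$, then $y_-=y_+>0$. The heights along the infinite node then form a two-sided centred non-degenerate random walk, and the claim follows.

Let $g=0$. Measure the height of a letter at the midpoint of its step. A slot and the first letter of its child have the same height. In a word $w$, the height of slot $i$ minus that of the first letter is $D=0$ for $i=1$, and
\[
D=\tfrac12w_1+w_2+\dots+w_{i-1}+\tfrac12w_i\qquad\text{for }i\ge2.
\]
Reversing the order of the non-first letters changes the sign of $D$. It preserves the types of the word and of the slot, and by Lemma~\ref{le:strict} it preserves $x_w$. So, given the ancestral line up to these reversals, the successive values of $D$ are independent and symmetric.

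Some $k\ge3$ has $\pi_k>0$. Consider the second slot of a word of length $k$ beginning with $(-,-)$ in case (i) of Lemma~\ref{le:opt}, or with $(0,-)$ or $(-,0)$ in case (ii). These show that each step has $|D|\ge1/2$ with conditional probability bounded away from zero. A sum of independent symmetric terms, infinitely many of which have modulus at least $1/2$, is almost surely unbounded below. Hence so are the heights of the first letters of the ancestors. The contour $C(u)$ of an ancestor contains the marked letter, and it starts and ends within $1/2$ of the height of the first letter of $u$.
\end{proof}

By Lemma~\ref{le:heights} all parentheses are matched, and every letter is enclosed by a matched pair. So the closure $\hM_\pi$ of $\hT_\pi$ is defined. The computation \eqref{eq:orbit} applies unchanged. It shows that $\hM_\pi$ is connected and, since chains are finite, that all vertex degrees are finite. The map has one infinite face if $g>0$ and none if $g=0$. It is marked at a corner. Biasing by the inverse degree of the vertex or of the face at this corner gives the other two versions.

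View a tree as a graph on its letters, with an arc from $h$ to $\varphi(h)$ and an arc of a second kind from each slot to the first letter of its child. Record at each letter its value, whether it is a first letter, whether it starts the root, and whether it has an empty child. All degrees in this graph are at most $4$, so there are finitely many possible balls of radius $m$. Call a finite tree \emph{$(m,\delta)$-typical} if the law of the ball of radius $m$ around a uniform letter is within total variation distance $\delta$ of the corresponding law for $\hT_\pi$.

\begin{lemma}\label{le:cont}
Fix a marking, with $f(\pi)>0$ in the case of faces. For all $r,\varepsilon$ there are $m,\delta$ and a neighbourhood $U$ of $\pi$ with the following property. No sufficiently large $(m,\delta)$-typical tree with profile in $U$ has an $(r,\varepsilon)$-bad closure.
\end{lemma}

\begin{proof}
Arguing by contradiction, it suffices to prove local convergence of the closures of finite trees whose sizes diverge, whose profiles tend to $\pi$, and whose balls converge in law to those of $\hT_\pi$.

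Almost surely, computing $U_r(\hM_\pi)$ requires finitely many applications of $\varphi^{\pm1}$, $\tau^{\pm1}$ and $\iota$, each of which inspects finitely many letters. The computation gives the same result in any finite tree that agrees with $\hT_\pi$ on a large enough ball. This proves convergence for a uniform corner.

A uniform vertex is obtained by weighting each corner by the inverse degree of its vertex. This is a bounded local function, and its average is $V/N\to v(\pi)>0$. For a uniform face we weight by the inverse face degree, whose average is $F/N\to f(\pi)>0$. Faces of degree more than $D$ contribute at most $1/D$ to this average, and the neighbourhoods of the other faces are local functions of the corner. Since $U_r$ takes countably many values, convergence in law is convergence in total variation.
\end{proof}

\subsection{Claim c)}

\begin{lemma}\label{le:upper}
Let $x$ be a state. The following bounds hold for large $N$.
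\begin{itemize}
\item[(i)] For each $\eta>0$, at most $e^{N(s(x)+\eta)}$ trees with $N$ letters have their state in a suitable neighbourhood of $x$.
\item[(ii)] Let $x=x(\pi)$ with $v(\pi)>0$, and fix $m,\delta$. For some $c>0$, at most $e^{N(s(x)-c)}$ trees with $N$ letters have their state in a suitable neighbourhood of $x$ and fail to be $(m,\delta)$-typical.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $K$, and call a node \emph{long} if it has more than $K$ letters. The \emph{skeleton} of a tree records three things: the numbers $n_w$ for $|w|\le K$; the numbers $n_{k,i}$ of long nodes with length $k$ and type $i$; and the numbers $Y=(Y_-,Y_0,Y_+)$ of letters at non-first positions of long nodes. There are $e^{O(\sqrt N)}$ skeletons.

Given a skeleton, take labelled nodes and $|Y|$ labelled tokens bearing the letters counted by $Y$. Tokens bearing $-$ or $0$ carry a slot. Add one root slot of type $1$. Now choose three independent uniform bijections. The first places the tokens at the non-first positions of long nodes. The other two match the slots with the nodes of each type. The result is a decorated graph with degrees at most $4$, which need not be a tree.

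There are $|Y|!\,n_1!\,n_2!$ outcomes. Each tree with this skeleton arises from exactly $\prod Y_\alpha!\prod n_w!\prod n_{k,i}!$ of them. The ratio is a product of three multinomial coefficients, which we bound by entropies. By \eqref{eq:elem} with $p=k^{-2}$,
\[
-\sum_{k>K,\,i}\frac{n_{k,i}}N\log\frac{n_{k,i}}N\le\delta_K .
\]
Let $x'$ be the state of any tree with this skeleton. Since $H$ is non-decreasing, the number of trees with this skeleton whose graph lies in an event $B$ is at most
\begin{equation}\label{eq:config}
\mathbb{P}(B)\exp\big(N(s_K(x')+\delta_K+o(1))\big).
\end{equation}
Choosing $K$ large and then using the continuity of $s_K$ proves (i).

For (ii), choose $K$ large, then the neighbourhood small, then $N$ large. Explore the ball of radius $m$ around a uniform letter, revealing the bijections only where needed. This takes a bounded number of draws without replacement. The following statements hold up to errors that our choices make arbitrarily small.
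\begin{itemize}
\item The initial letter, each new child and each new parent slot belong to a short word with the probabilities used for $\hT_\pi$.
\item No child is long, since there are at most $N/K$ long nodes.
\item The initial letter and parent slots of types $1$ and $2$ lie in a long node with probabilities $g$, $y_-/a$ and $y_0/b$. They are then at distance more than $m$ from its first letter.
\item New tokens are independent with law $y/g$.
\item The root slot is not met, and no node is drawn twice.
\end{itemize}
If $b=0$ or $g=0$, the statements that divide by it are not needed. In that case zeros, respectively letters of long nodes, form a small fraction of all letters, and as degrees are bounded the ball avoids them with probability close to one. Hence the expected empirical law of the balls is within $\delta/2$ of the law for $\hT_\pi$.

A transposition in one bijection changes a bounded number of arcs and decorations. It therefore changes the number of balls of any given shape by at most a constant depending only on $m$. By \eqref{eq:azuma}, the graph fails to be $(m,\delta)$-typical with probability at most $e^{-3cN}$, where $c>0$ depends only on $m$ and $\delta$. As $c$ does not depend on $K$, we may also arrange that $s_K(x')+\delta_K\le s(x)+c$. Summing \eqref{eq:config} over the skeletons proves (ii).
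\end{proof}

\begin{lemma}\label{le:lower}
Every $d\neq0$ with $N=\sum_kkd_k$ even and $V=2+N/2-\sum_kd_k\ge2$ is the degree sequence of a map. If $N\to\infty$ along such sequences and the profiles tend to $\pi$ with $v(\pi)>0$, then $\liminf N^{-1}\log|\cM(d)|\ge\bs(\pi)$.
\end{lemma}

\begin{proof}
Label the faces, and consider lists that assign to each face a word of its length. Call a list \emph{valid} if its total charge is zero and either $z\ge1$ or $n_2=0$. By \eqref{eq:count}, the number of trees with degree sequence $d$ is at least
\begin{equation}\label{eq:lists}
\sum_{\text{valid lists}}\frac{(n_1-1)!\,\max(n_2-1,0)!}{(V-1)!\prod_kd_k!},\qquad n_1+n_2=\frac N2+1=V-1+F.
\end{equation}
Any list of strings of letters with the correct lengths can be made valid in three steps.

\emph{Step 1.} A string with sum $\Sigma$ becomes a word after at most $|\Sigma|+2$ letters are changed to $0$, including the first. We do this to each string that is not already a word.

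\emph{Step 2.} The total charge is now even. Suppose it is positive, and take a word of positive charge. If it has two non-first zeros, replace them by $+$ and $-$. Otherwise it has type $1$ and a single zero, and we exchange this zero with the first letter. Either move lowers the charge by $2$. Suppose instead that the total charge is negative. Since $\sum_k(k-2)d_k=2(V-2)\ge0$, some word has $\chi(w)<|w|-2$. This word contains a non-first $-$ and a $+$, and changing both to $0$ raises the charge by $2$. Repeat until the total charge is zero.

\emph{Step 3.} Suppose that $z=0<n_2$. Take a word of type $2$ with at least two zeros. Changing its first letter to $-$ and another zero to $+$ gives a word of type $1$ with the same charge. If some word of type $2$ has three or more zeros, one such move makes $z\ge1$. Otherwise no charge is positive, so all charges vanish and all degrees are even. We then apply the move to every word of type $2$.

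This proves the first assertion. For the second, fix $K$ and let $x=x(\pi)$. Below, $N$ is large given $K$, implied constants are absolute, and $o_K(1)$ tends to zero as $K\to\infty$.

Assign words to the faces of degree at most $K$ with multiplicities $x_wN+o(N)$. The number of ways to do so is
\[
\exp\Big(N\sum_{1\le|w|\le K}x_w\log(\pi_{|w|}/x_w)+o(N)\Big).
\]
The other faces have total length $|y^K|N+o(N)$. If $y^K=0$, give them arbitrary words. Otherwise fill them with independent letters of law $y^K/|y^K|$. This law is centred, so the sum of $|\Sigma|$ over these faces has mean at most $\sum_{k>K}\sqrt k\,d_k\le N/\sqrt K$. By Markov's inequality and the law of large numbers, with probability at least $1/3$ this sum is at most $2N/\sqrt K$ and the letter counts are $y^KN+o(N)$. Each such filling has probability $\exp(-NH(y^K)+o(N))$. So there are $\exp(NH(y^K)+o(N))$ of them.

Now repair these lists. Step 1 changes $O(N/\sqrt K)$ letters. Since $\Delta=0$ for $x$, the total charge is then $O(N/\sqrt K)$, so Step 2 also changes $O(N/\sqrt K)$ letters. At this point $n_2=bN+O(N/\sqrt K)$. The last case of Step 3 occurs only if all degrees are even, and then $b=0$ by Lemma~\ref{le:opt}(i). Thus $O(N/\sqrt K)$ letters are changed in all. Each valid list therefore arises at most $e^{o_K(1)N}$ times, and it still has $n_2=bN+O(N/\sqrt K)$.

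There are $O(\sqrt N)$ distinct degrees. So by Stirling's formula the term of each such list in \eqref{eq:lists} is at least
\[
\exp\Big(N\Big(a\log a+b\log b-v\log v-\sum_{k\le K}\pi_k\log\pi_k-o_K(1)\Big)\Big).
\]
Multiplying the estimates gives at least $\exp(N(s_K(x)-o_K(1)))$ trees. Let $K\to\infty$ and use \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:deg}]
Let $\pi\in\Pi_0$. Cover the compact set of states with profile $\pi$ by finitely many neighbourhoods from Lemma~\ref{le:upper}(i). By compactness they contain all states whose profile is close enough to $\pi$. With \eqref{eq:compare} we obtain
\begin{equation}\label{eq:upper}
\limsup N^{-1}\log|\cM(d)|\le\bs(\pi)\qquad\text{whenever $N\to\infty$ and the profiles tend to }\pi.
\end{equation}
This includes maps with one vertex. Attaching a pendant edge at the root corner embeds them into the maps with two vertices, and it changes each coordinate of the profile by $O(1/N)$. Together with Lemma~\ref{le:lower}, this gives the growth rate.

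Now let $v(\pi)>0$, and fix $r$, $\varepsilon$ and the marking. Take $m,\delta$ from Lemma~\ref{le:cont}. Use Lemma~\ref{le:upper}(ii) at $x(\pi)$, and Lemma~\ref{le:upper}(i) at the other states with profile $\pi$, all of which have smaller entropy. The same covering argument gives $c>0$ and a neighbourhood $U$ of $\pi$ in which at most $e^{N(\bs(\pi)-2c)}$ maps with $N$ corners are bad. By Lemma~\ref{le:lower} we may shrink $U$ so that $|\cM(d)|\ge e^{N(\bs(\pi)-c)}$ for all large $d$ with profile in $U$. For all such $d$,
\begin{equation}\label{eq:key}
\mathbb{P}\big(\text{a uniform element of $\cM(d)$ is $(r,\varepsilon)$-bad}\big)\le e^{-cN}.\qedhere
\end{equation}
\end{proof}

\subsection{Claim d)}\label{sec:d}

Assume that $\rho<\infty$, and put
\[
\Lambda(\pi)=\sum_k\pi_k\log q_k+g(\pi)\log\rho,\qquad\Psi=\bs+\Lambda,\qquad G(\q)=\sup_{\Pi_0}\Psi .
\]
A map with profile $\pi$ has weight $e^{N\Lambda(\pi)}$. The function $\Lambda$ is affine with values in $[-\infty,\infty)$. It is upper semicontinuous on $\Pi$, since it is the decreasing limit as $K\to\infty$ of
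\[
\sum_{k\le K}\pi_k\log q_k+\Big(1-\sum_{k\le K}k\pi_k\Big)\sup_{k>K}\frac{\log q_k}k .
\]
So $\Psi$ attains its maximum, which is finite. Applying Lemma~\ref{le:boundary} with some $k\ge3$ for which $q_k>0$ shows that every maximiser has $v>0$ and $f>0$. By Lemma~\ref{le:strict} the maximiser $\pi(\q)$ is unique.

\begin{lemma}\label{le:free}
\begin{itemize}
\item[(i)] The maps with $N$ corners have total weight at most $e^{N(G(\q)+o(1))}$. For each neighbourhood $U$ of $\pi(\q)$ there is $c>0$ such that, for large $N$, those with profile outside $U$ have total weight at most $e^{N(G(\q)-c)}$.
\item[(ii)] Along the $n$ with $Z_n>0$, we have $\liminf n^{-1}\log Z_n\ge G(\q)/\ell(\pi(\q))$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:upper}, upper semicontinuity and compactness, since there are only $e^{O(\sqrt N)}$ degree sequences.

For (ii), consider the group of finitely supported integer vectors $d$, supported in $\{k:q_k>0\}$, with $\sum_kkd_k$ even. The quantity $N\ell$ is an additive integer-valued function of $d$. Choose a vector $\gamma$ whose value generates the image of this function.

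Write $\pi=\pi(\q)$. There are finitely supported profiles $\pi^j\to\pi$ with $g(\pi^j)=0$ and $\Lambda(\pi^j)\to\Lambda(\pi)$ that are positive on the support of $\gamma$. To construct them, keep $\pi_k$ for $k\le j$ and put the remaining share of corners on a single degree. If $g(\pi)>0$, use degrees $k_j\to\infty$ with $q_{k_j}^{1/k_j}\to\rho$. If $g(\pi)=0$, use a fixed degree of positive weight. Finally move a vanishing share to the support of $\gamma$.

For fixed large $j$ put $d_k=2\lfloor n\pi^j_k/(2\ell(\pi^j))\rfloor$. This sequence has size $n+O(1)$. If $Z_n>0$, adding a bounded multiple of $\gamma$ makes the size exactly $n$. Letting $j\to\infty$ slowly with $n$, we obtain sequences of size $n$ whose profiles tend to $\pi$, for which $\Lambda$ tends to $\Lambda(\pi)$ and $N\sim n/\ell(\pi)$. Now apply Lemma~\ref{le:lower}.
\end{proof}

Tilting replaces $\Psi$ by $\Psi-\beta\ell$. Hence $G(\q^\beta)$ is continuous in $\beta$. It is strictly decreasing, because maximisers have $\ell>0$. It tends to $\infty$ as $\beta\to-\infty$. By compactness and upper semicontinuity, as $\beta\to\infty$ it tends to
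\[
\Psi_0=\sup\{\Psi(\pi):\pi\in\Pi_0,\ \ell(\pi)=0\},\qquad\text{where }\sup\emptyset=-\infty.
\]
Thus $G(\q^\beta)=0$ has a solution, necessarily unique, if and only if $\Psi_0<0$.

An admissible $\q$ has $\rho\le1$, since cycles have weight $q_k^2$. It has $G(\q)\le0$ by Lemma~\ref{le:free}(ii) for edges. Hence it has $\Psi_0<0$ for all three sizes.

\begin{lemma}\label{le:crit}
The sequence $\q$ is critical if and only if $G(\q)=0$ and $g(\pi(\q))=0$.
\end{lemma}

\begin{proof}
Suppose that $\q$ is critical, so that $G(\q)\le0$. If $G(\q)<0$, then by Lemma~\ref{le:free}(i) and \eqref{eq:compare} the size of the Galton--Watson tree defined by \eqref{eq:p} has exponential tails. This is impossible, because an irreducible critical tree has infinite expected size. So $G(\q)=0$.

It remains to show that if $G(\q)=0$, then $\q$ is admissible, and is critical exactly when $g=0$. The state $x=x(\pi(\q))$ maximises
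\[
\Phi(x)=s(x)+\sum_wx_w\log q_{|w|}+|y|\log\rho .
\]
As $\Phi$ is homogeneous and its maximum is $0$, we may drop the constraint $a+b=1/2$.

Let $q_k>0$, and choose $j\ge3$ with $q_j>0$. Compare $x$ with $x(\pi')$, where $\pi'$ has support $\{j,k\}$, $g(\pi')=0$ and $v(\pi')>0$. If $k$ is odd, then $x(\pi')$ uses a word of type $1$ that contains a zero, so (H3) rules out $b=0$. Thus $b>0$ unless $\q$ is bipartite. In both cases (H3) now gives $\pi_k(\q)>0$. By Lemma~\ref{le:opt}, $x_w>0$ for all words with $q_{|w|}>0$, excluding those with zeros if $\q$ is bipartite.

Vary finitely many of these coordinates, including $x_\varnothing$, subject to the first two equations in \eqref{eq:state}. The partial derivatives of $\Phi$ are $\log(aq_{|w|}/x_w)$ for type $1$ and $\log(bq_{|w|}/x_w)$ for type $2$. They must be a linear combination of the two constraints. So there are $R,S>0$ for which they equal
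\[
\big(\mathbf 1\{w\text{ has type }1\}-\#_-(w)\big)\log R-\chi(w)\log S ,
\]
where the last term is absent in the bipartite case. This says that $x^{(1)}/a$ and $x^{(2)}/b$ have the form \eqref{eq:p}, with $R=a/v>1$. Lemma~\ref{le:opt}(iii) and the criterion of Section~\ref{sec:regimes} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main}]
For the convergence and the statement on faces we use only $\rho<\infty$ and $\Psi_0<0$. Replace $\q$ by its tilt with $G=0$, and let $\pi^*$ be the maximiser for this tilt. By Lemma~\ref{le:free}, $Z_n\ge e^{-o(n)}$, and the profile of $\mM_n$ lies outside a given neighbourhood of $\pi^*$ with probability at most
\[
e^{o(n)}\sum_{N\ge n}e^{-cN}.
\]
Conditioning on the degree sequence and applying \eqref{eq:key} proves convergence at speed $n$.

By Lemma~\ref{le:crit}, some tilt is critical exactly when $g(\pi^*)=0$. This gives the statement on faces. If $\q$ is critical, then $\beta=0$ and $\pi^*=\pi(\q)$ for all three sizes. By \cite[Thm.~6.1]{Ste}, a critical map conditioned on its number of vertices converges in distribution to the infinite Boltzmann map. That map therefore has the law of $\hM_{\pi^*}$.
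\end{proof}

\section{Random planar maps with non-admissible weights}

We now drop admissibility and ask only that $0<Z_n<\infty$. Put
\[
\theta=\inf_{t>0}\sum_{k\ge1}q_kt^{k-2}.
\]
Theorem~\ref{te:deg} for maps with one face shows that $\hM_0$ is the uniform infinite plane tree.

\begin{theorem}\label{te:all}
Let $\q$ be any non-negative sequence with $q_k>0$ for some $k\ge3$.
\begin{itemize}
\item[(i)] The conclusions of Theorem~\ref{te:main} hold for edges if $\rho<\infty$, for faces if $\rho<1/2$, and for vertices if $\theta<1$.
\item[(ii)] In the remaining cases for edges and faces, $\mM_n$ converges to $\hM_0$ in the quenched sense at speed $n$, for marked corners and vertices.
\item[(iii)] Condition on vertices and let $\rho=\infty$. Then $q_1=0$ and $q_2<1$. The map $\mM_n$ converges in the quenched sense at speed $n$ to $\hM_\pi$, where $\pi_2=q_2/2$ and $\pi_k=0$ for $k\ne2$. This holds for marked corners and vertices, and for marked faces if $q_2>0$.
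\item[(iv)] Condition on vertices and let $\rho<\infty$ and $\theta\ge1$. Then $E/n\to\infty$ in probability, and there is no local limit for a marked corner or face.
\end{itemize}
\end{theorem}

Part (i) with constant weights covers the vertex-weighted maps of \cite[Thm.~2]{Stu}, by Euler's formula. Marked faces cannot be added to (ii) in general. For $q_k=e^{k^2}$, a map with $n$ edges has more than one face with probability at most $12^ne^{2-4n}\to0$, so the marked face has diverging degree. We leave two cases undecided: a marked face when conditioning on faces with $\rho\ge1/2$, and a marked vertex in (iv). In both, the marked objects are too sparse to be seen from a uniform corner.

\begin{proof}
\emph{The value of $\Psi_0$ for $\rho<\infty$.} For edges, $\Psi_0=-\infty$. For faces, $\Psi_0=\Psi(0)=\log(2\rho)$.

For vertices, let $v(\pi)=0$. Then $p_k=2\pi_k$ is a probability distribution with mean at most $2$. In a state with profile $\pi$, every $-$ is a first letter. So $H(y)=0$, words of type $2$ consist of zeros, and there are $k-1$ possible words of type $1$ and length $k$. Since $\sum_k(k-1)p_k\le1$, we may apply (H2) with the weight $p_{|w|}$ to both types. This gives $s(x)\le-\sum_k\pi_k\log p_k$, with equality for the state that uses only zeros. Hence
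\[
2\Psi(\pi)=\sum_kp_k\log\frac{q_k}{p_k}+\Big(2-\sum_kkp_k\Big)\log\rho .
\]
If $\sum_kq_kt^{k-2}<\infty$, then $t\rho\le1$, and by Jensen's inequality the right side is at most $\log\sum_kq_kt^{k-2}$. Thus $2\Psi_0\le\log\theta$.

If $q_1=0$, then $\theta=q_2$, and $p_2=1$ gives equality. If $q_1>0$, the infimum $\theta$ is attained at some $t$. Then $p_k=q_kt^{k-2}/\theta$ has mean at most $2$, and exactly $2$ unless $t\rho=1$. This again gives equality. So $\Psi_0=\frac12\log\theta$. Since $\theta<1$ implies $\rho<\infty$, part (i) follows from the proof of Theorem~\ref{te:main}.

\emph{The case $\rho<\infty$ and $\Psi_0\ge0$.} Here $G(\q^\beta)>0$ for all $\beta$. Applying Lemma~\ref{le:free}(ii) to every tilt gives $Z_n^{1/n}\to\infty$. For fixed $C$, the maps with at most $Cn$ corners have total weight $e^{O(n)}$. So $\mathbb P(N\le Cn)\le e^{-n}$ for large $n$.

For faces, the profile therefore concentrates exponentially at $0$, and \eqref{eq:key} gives (ii). For vertices, we get $E/n\to\infty$ and $F/E\to1$. At most $Dn$ corners or faces are incident to a vertex of degree at most $D$, which gives (iv).

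\emph{The case $\rho=\infty$.} We use the first assertion of Lemma~\ref{le:lower} throughout. For faces and $n\ge3$, replace two degrees of equal parity by two large equal degrees. This produces unbounded weights, so $Z_n\in\{0,\infty\}$ and there is nothing to prove.

For vertices, the size is unchanged by adding a face of degree $2$. It is also unchanged by adding a face of degree $k$ together with $k-2$ faces of degree $1$. So $0<Z_n<\infty$ forces $q_2<1$ and $q_1=0$. For $n\ge3$, collapse the faces of degree $2$. This leaves a degree sequence $d$ with $E'$ edges, where $n-1\le E'\le3n$. Distributing $j$ extra parallel edges and accounting for the root, we see that $\binom{E'+j}{j}|\cM(d)|$ maps have $j$ faces of degree $2$ and collapse to $d$. Given $d$, the number $j$ is thus negative binomial, and $j/E'$ concentrates exponentially at $q_2/(1-q_2)$. The probability of $d$ is proportional to $|\cM(d)|(1-q_2)^{-E'-1}\prod_kq_k^{d_k}$.

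For edges, let $d$ be the degree sequence of $\mM_n$ itself. In both cases $d$ has at most $6n$ corners, and its probability is proportional to $\prod_kq_k^{d_k}$ times a factor between $1$ and $e^{O(n)}$. By \eqref{eq:key}, parts (ii) and (iii) follow once we show that, for each $\varepsilon>0$, it is exponentially unlikely that $d$ has $\varepsilon n$ or more faces.

Suppose it has, and put $K=12/\varepsilon$. Then $d_j\ge\varepsilon n/(2K)$ for some $j\le K$. Put $c_k=k$ for edges and $c_k=k-2$ for vertices, so that $c_j\ge1$. For $k>K$ and $t=\lfloor d_j/c_k\rfloor$, replace $tc_k$ faces of degree $j$ by $tc_j$ faces of degree $k$. The result is the degree sequence of a map of the same size, and the product of the weights is multiplied by
\[
\big(q_k^{c_j/c_k}/q_j\big)^{tc_k}.
\]
For large $n$ we have $tc_k\ge\varepsilon n/(4K)$. Since $\rho=\infty$, a suitable fixed $k$ makes the base as large as we wish, for all $j\le K$ at once. So each such $d$ has probability at most $e^{-n}$. There are $e^{O(\sqrt n)}$ of them, which completes the proof.
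\end{proof}

\end{document}
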